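\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.2cm]{geometry}

\setlist[itemize]{leftmargin=*,itemsep=2pt,topsep=4pt}
\setlist[enumerate]{leftmargin=2.2em,itemsep=2pt,topsep=4pt,label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{On necklaces of Euler spirals and stable ideal lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

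\begin{document}
\maketitle

\begin{abstract}
We prove that the length-penalised ideal energy has exponentially many closed critical points of every turning number: for large $E$, at least $e^{cE}$ of them have energy at most $E$ and no symmetry.
These curves follow necklaces of Euler spirals strung along equilateral polygons, and are obtained by shooting and Brouwer's theorem.
Direct minimisation also gives infinitely many local minimisers of every turning number, each of them the only critical point in an energy well of uniform depth.
For turning number zero they are the symmetric critical points of large index found by Okabe and Wheeler, which are therefore unique in their windows and stable under all perturbations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historical context}
This paper concerns the closed planar curves that are critical for the length-penalised ideal energy
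\[
J_\lambda[\gamma]:=\frac12\int_\gamma k_s^2\,ds+\lambda L[\gamma],\qquad\lambda>0.
\]
Here $s$ is arclength, $k$ is signed curvature and $L$ is length.

The same question with $k^2$ in place of $k_s^2$ goes back to Euler, and its answer is short. The closed planar elasticae are the circle, one figure-eight, and their multiple covers (see \cite{AKS13}).
For $J_\lambda$ the basic solution is another of Euler's curves, the spiral with curvature $k=\pm\sqrt{2\lambda}\,s$, whose history is told in \cite{Lev09}.
The spiral is not closed, but its two ends wind into two points of the plane.
We show that such spirals can be joined end to end in a great many ways.

\subsection{Main results}
Okabe and Wheeler \cite[Theorem 1.1]{OW26} proved that $J_\lambda$ has infinitely many closed critical points.
Each of their curves has turning number zero and consists of four congruent arcs.
It minimises the energy among curves with these symmetries whose quarter-arc turning lies in a window about $2\pi n+3\pi/4$ or $2\pi n+7\pi/4$, with $n$ large.
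The energies grow at least like $\sqrt n$, so their theorem supplies $O(E^2)$ curves of energy at most $E$.
We strengthen it in two directions.

\begin{itemize}
\item \emph{Necklaces.}
In every regular homotopy class, the number of closed critical points without symmetry grows at least exponentially with the energy (Theorem~\ref{thm:count}).
If curves are counted according to the number of full turns between consecutive inflection points, exponential growth is the exact order.
The curves come from a correspondence with equilateral polygons: each edge carries an Euler spiral, and each vertex carries a coil with a prescribed number of turns (Theorem~\ref{thm:necklace}).

\item \emph{Stable lemniscates.}
Every regular homotopy class contains infinitely many local minimisers of $J_\lambda$ among all closed curves (Theorem~\ref{thm:stable}).
They are lemniscates with two coils, in general of unequal size.
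We prove that they are unique in their windows, and deduce their symmetries from uniqueness.
Those with equal coils are the curves of \cite{OW26}.
\end{itemize}

To our knowledge, no closed critical point of $J_\lambda$ with non-zero turning number, or without symmetry, had been constructed before.
Note that unrestricted minimisation fails when the turning number is not zero, because small multiply-covered circles have arbitrarily small energy.

\subsection{Related literature}
The functional $\int k_s^2\,ds$ is the minimum variation energy of geometric design \cite{Mor92,Lev09}.
Andrews, McCoy, Wheeler and Wheeler \cite{AMWW20} studied its gradient flow and showed that its closed critical points are the multiply-covered circles.
A length-constrained flow is treated in \cite{MWW22}, and higher-order versions of the energy in \cite{McW26}.
As reported in \cite{OW26}, the lemniscate of least energy was also found by Okabe and Yamaguchi \cite{OY26}.
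Andrews and Wheeler \cite{AW26} construct homothetic solutions of the ideal flow and two related flows by reflecting a fundamental arc. They point out that asymmetric solutions lie beyond that method.

Several of our tools come from \cite{OW26}: the splitting of the energy about a cubic angle profile, the Fresnel approximation near a zero of the curvature, and minimisation over a window of turning angles.
We reprove them in the form needed here.
The new ingredients are the analysis of a whole lobe as an initial value problem, a matching argument that is uniform in the number of lobes, and the convexity argument for uniqueness.
Prescribing a sequence of large integers and then correcting to a true orbit is in the spirit of the anti-integrable limit of Aubry and Abramovici \cite{AA90,BT15}, although we use no theorem from that theory.

\subsection{Angle formulation and the Euler--Lagrange equation}
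Dilation by the factor $(2\lambda)^{-1/4}$ gives $J_\lambda[(2\lambda)^{-1/4}\gamma]=(2\lambda)^{3/4}J_{1/2}[\gamma]$.
It is therefore enough to study
\[
J[\gamma]:=J_{1/2}[\gamma]=\frac12\int_\gamma(k_s^2+1)\,ds .
\]
We identify the plane with $\C$, put $\langle z,z'\rangle:=\re(z\overline{z'})$, and write $\gamma=x+iy$, $\gamma_s=e^{i\theta}$, $k=\theta_s$.
A \emph{closed curve} is a unit-speed map $\gamma:\R/L\Z\to\C$ with $k\in H^1$.
Its turning number $\omega$ is defined by $\theta(s+L)=\theta(s)+2\pi\omega$.

The first variation of $J$ along a normal field $f\,ie^{i\theta}$ on a smooth closed curve is $-\int\mathcal K f\,ds$, where
\[
\mathcal K:=k_{ssss}+k^2k_{ss}-\tfrac12kk_s^2+\tfrac12k;
\]
see \cite{AMWW20} or \cite[Section 4.4]{OW26}.
As in \cite{AMWW20,McW26}, this expression has a first integral. The vector
\[
F:=e^{i\theta}\big(kk_{ss}-\tfrac12k_s^2+\tfrac12+ik_{sss}\big)
\]
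satisfies $F_s=ie^{i\theta}\mathcal K$.
So a smooth closed curve is critical exactly when $F$ is constant, and then
\begin{equation}\label{eq:force}
\theta_{ssss}=\langle F,ie^{i\theta}\rangle,\qquad
kk_{ss}-\tfrac12k_s^2+\tfrac12=\langle F,e^{i\theta}\rangle .
\end{equation}
In particular closed critical points are analytic, and their curvature has finitely many zeros.

Conversely, for $c>0$ consider the system
\begin{equation}\label{eq:system}
\gamma_s=e^{i\theta},\qquad\theta_s=k,\qquad k_{ss}=-cx .
\end{equation}
Its solutions exist for all $s$, it is invariant under vertical translations, and it conserves
\begin{equation}\label{eq:Lambda}
\Lambda:=\tfrac12k_s^2+cxk-c\sin\theta .
\end{equation}
If $\Lambda=\frac12$, substitution gives $F=-ic$.
Thus \emph{every closed solution of \eqref{eq:system} with $\Lambda=\frac12$ is a critical point of $J$.}

\subsection{Theorem statements}
Two closed curves of equal length are \emph{congruent} if $\tilde\gamma(s)=\mathsf A\gamma(\pm s+s_0)$ for an isometry $\mathsf A$ of the plane.
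A curve is \emph{asymmetric} if its only congruence with itself is the identity. Such a curve is not a multiple cover.

We call the zeros of $k$ \emph{inflection points}, and the arcs between consecutive zeros \emph{lobes}.
For a closed critical point, list in order the integers $\lfloor|\Delta_j|/2\pi\rfloor$, where $\Delta_j$ is the integral of $k$ over the $j$-th lobe, and delete the zero entries.
The resulting list, up to cyclic permutation and reversal, is the \emph{itinerary}. It is empty if there are no lobes.
Congruent curves have the same itinerary.

\begin{theorem}[Exponentially many critical points of every turning number]\label{thm:count}
There are absolute constants $c_1,C_1>0$ such that the following holds for all $\lambda>0$, $\omega\in\Z$ and $E\ge C_1(1+|\omega|)$.
\begin{enumerate}
\item There are at least $e^{c_1E}$ asymmetric closed critical points of $J_\lambda$ with turning number $\omega$ and $J_\lambda\le\lambda^{3/4}E$.
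Their itineraries are pairwise different, so no two of them are congruent.
\item The closed critical points with $J_\lambda\le\lambda^{3/4}E$ have at most $e^{C_1E}$ itineraries altogether.
\end{enumerate}
\end{theorem}

To describe these curves, set
\[
\mu:=\sqrt{\frac\pi2},\qquad
Z_\pm(s):=\int_0^se^{\pm iu^2/2}\,du,\qquad
M(\Delta):=\frac23\sqrt{6\Delta},\qquad\sigma_j:=(-1)^j .
\]
The Euler spirals $Z_\pm$ are odd functions of $s$, and by Fresnel's formula
\begin{equation}\label{eq:fresnel}
Z_\pm(s)=\mu e^{\pm i\pi/4}+O\big(1/(1+s)\big)\qquad(s\ge0).
\end{equation}

A \emph{zigzag} is a closed polygon with an even number $m$ of vertices $z_j=x_j+iy_j$, $j\in\Z/m\Z$, such that
\[
z_j-z_{j-1}=2\mu e^{i\alpha_j},\quad\alpha_j\in(-\pi,\pi],\qquad\sigma_jx_j>0 .
\]
That is, the polygon is equilateral and each edge crosses the $y$-axis. Vertices may repeat.
A zigzag is \emph{$\delta$-regular} if
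\[
|x_j|\ge\delta\ \text{ and }\ |\sin\alpha_j|\ge\delta\quad\text{for all }j,\qquad
\Big|\frac1m\sum_j\frac1{\sin\alpha_j}\Big|\ge\delta,
\]
and \emph{regular} if this holds for some $\delta>0$.
Its \emph{necklace} is the closure of the union of the Euler spirals
\[
s\longmapsto\tfrac12(z_{j-1}+z_j)+e^{i(\alpha_j-\sigma_j\pi/4)}Z_{\sigma_j}(s),\qquad s\in\R .
\]
The $j$-th spiral runs from $z_{j-1}$ to $z_j$.

\begin{theorem}[Realisation of necklaces]\label{thm:necklace}
For each $\delta>0$ there are $\eta_0,C>0$, independent of $m$, with the following property.
Let $(z_j)$ be a $\delta$-regular zigzag with $m$ vertices, let $0<\eta\le\eta_0$ and $0<\eps\le\eta^5$, and let the integers $n_j$, $j\in\Z/m\Z$, satisfy
\begin{equation}\label{eq:code}
\big|3\pi\eps^2x_j^2\,n_j-1\big|\le\eta .
\end{equation}
Then $J$ has a closed critical point $\Gamma$ with exactly $m$ inflection points such that:
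\begin{enumerate}
\item \textbf{Turning.} The turning number of $\Gamma$ is $\sum_j\sigma_jn_j$, and the $j$-th entry of its itinerary is $n_j-1$, $n_j$ or $n_j+1$.
\item \textbf{Energy.} $(1-C\eta)\sum_jM(2\pi n_j)\le J[\Gamma]\le(1+C\eta)\sum_jM(2\pi n_j)$.
\item \textbf{Shape.} The image of $\Gamma$ is within Hausdorff distance $Cm\sqrt\eta$ of the necklace.
\end{enumerate}
\end{theorem}

\begin{corollary}[Prescribed shape and turning number]\label{cor:limit}
Regular zigzags with $m$ vertices exist for every even $m\ge6$.
For each regular zigzag and each $\omega\in\Z$, the necklace is a Hausdorff limit of asymmetric closed critical points of $J$ that have turning number $\omega$, exactly $m$ inflection points, and energy tending to infinity.
\end{corollary}

We turn to local minimisers. Reflection changes the sign of the turning number, so we take $\omega\ge0$.
Define the \emph{back-turning} of a closed curve by
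\[
B[\gamma]:=\sup_{s_1\le s_2}\big(\theta(s_1)-\theta(s_2)\big).
\]
Let $\W_{\omega,n}$ be the class of all closed curves with turning number $\omega$ and
\begin{equation}\label{eq:window}
2\pi n+\frac\pi2\le B[\gamma]\le2\pi n+\frac{5\pi}2,
\end{equation}
and put
\[
E_{\omega,n}:=M\Big(2\pi n+\frac{3\pi}2\Big)+M\Big(2\pi(n+\omega)+\frac{3\pi}2\Big)
=2\sqrt{\frac\pi3}\Big(\sqrt{4n+3}+\sqrt{4(n+\omega)+3}\Big).
\]

\begin{theorem}[Stable lemniscates of every turning number]\label{thm:stable}
There are $n_0\in\N$ and $\kappa>0$ such that, for all $\omega\ge0$ and $n\ge n_0$, the energy $J$ has a minimiser $\Gamma_{\omega,n}$ in $\W_{\omega,n}$ with the following properties.
\begin{enumerate}
\item \textbf{Asymptotics.} As $n\to\infty$, uniformly in $\omega$,
\[
J[\Gamma_{\omega,n}]=E_{\omega,n}+o(n^{-1/2}),\qquad B[\Gamma_{\omega,n}]=2\pi n+\tfrac{3\pi}2+o(1).
\]
\item \textbf{Stability.} Every curve in $\W_{\omega,n}$ with equality on either side of \eqref{eq:window} has $J\ge J[\Gamma_{\omega,n}]+\kappa$.
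The curve $\Gamma_{\omega,n}$ is a smooth critical point, and it minimises $J$ among all closed curves that are $C^1$-close to it.
\item \textbf{Uniqueness.} Every critical point in $\W_{\omega,n}$ with $J\le J[\Gamma_{\omega,n}]+\kappa$ is congruent to $\Gamma_{\omega,n}$.
\item \textbf{Symmetry.} The curve $\Gamma_{\omega,n}$ has exactly two inflection points and an axis of reflection.
\item \textbf{The curves of Okabe and Wheeler.} Let $j\in\{1,2\}$, and take the windows in \cite[Theorem 1.1]{OW26} to have a fixed half-width at most $\pi/2$. For large $n$, every minimiser with indices $(n,j)$ in that theorem, for $\lambda=\frac12$, gives a curve congruent to $\Gamma_{0,\,2n+j-1}$.
\end{enumerate}
\end{theorem}

By (ii), a continuous family of closed curves along which $J$ does not increase cannot leave $\W_{\omega,n}$ if it starts there with $J<J[\Gamma_{\omega,n}]+\kappa$.
By (iii), the only critical point to which it can converge is $\Gamma_{\omega,n}$, up to congruence.
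This applies in particular to smooth gradient flows of $J$.

\begin{remark}[Butterflies]
In \cite{OW26} the phase $3\pi/4$ is associated with lemniscates and the phase $7\pi/4$ with butterflies.
Part (v) shows that the two phases give alternate members of a single sequence.
This agrees with the numerical table in \cite{OW26}, where the lemniscate-type curves have quarter-arc turning near $3\pi/4$ modulo $\pi$.
Most of the butterfly-type curves in that table have quarter-arc turning near $0.39\pi$ modulo $\pi$, and we make no claim about them.
\end{remark}

\begin{remark}[Limitations]
Our constants are not explicit.
We do not bound the number of critical points with a given itinerary.
We also do not decide whether a closed critical point can have no inflection points, or exactly four without being a double cover.
\end{remark}

\paragraph{Organisation of the paper.}
Section~\ref{sec:aux} contains estimates for a single arc.
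Section~\ref{sec:lobe} follows a solution of \eqref{eq:system} from one inflection point to the next.
Section~\ref{sec:match} joins such lobes and proves Theorem~\ref{thm:necklace}.
Theorem~\ref{thm:count} and Corollary~\ref{cor:limit} are deduced in Section~\ref{sec:count}.
Section~\ref{sec:stable}, which is independent of Sections~\ref{sec:lobe}--\ref{sec:count}, proves Theorem~\ref{thm:stable}.

\section{Auxiliary estimates}\label{sec:aux}

On an interval $[0,\ell]$ we write
\[
\varrho(s):=\min\{s,\ell-s\},\qquad w(s):=1+\varrho(s),
\]
and $\|\cdot\|$ denotes the $L^2$ norm over the domain of the function.
We also fix the cubic $P(t):=3t^2-2t^3$.

\subsection{The energy of an arc}
An \emph{arc} is a unit-speed curve on $[0,\ell]$ with $k\in H^1$ and $k(0)=k(\ell)=0$.
Its \emph{turning} is $\Delta:=\theta(\ell)-\theta(0)$.
The next lemma is a two-ended form of the splitting in \cite[Section 4.2]{OW26}.

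\begin{lemma}[Energy splitting]\label{lem:split}
Write the angle of an arc as $\theta(s)=\theta(0)+\Delta P(s/\ell)+h(s)$.
Then $h\in H^2_0(0,\ell)$ and
\begin{equation}\label{eq:split}
J=\frac{6\Delta^2}{\ell^3}+\frac\ell2+\frac12\|h''\|^2\ge M(|\Delta|).
\end{equation}
If $\Delta\ne0$, equality holds exactly when $h=0$ and $\ell=\sqrt{6|\Delta|}$.
\end{lemma}

\begin{proof}
We have $P(0)=P'(0)=P'(1)=0$ and $P(1)=1$, so $h\in H^2_0$.
Since $P''''=0$, the cross term in $\int\theta_{ss}^2\,ds$ vanishes, and $\int_0^1(P'')^2\,dt=12$.
This gives the identity.
For $\Delta\ne0$ put $\ell_*:=\sqrt{6|\Delta|}$. Then
\begin{equation}\label{eq:excess}
J-M(|\Delta|)=\ell_*\Psi(\ell/\ell_*)+\frac12\|h''\|^2,\qquad\Psi(r):=\frac1{6r^3}+\frac r2-\frac23 .
\end{equation}
The function $\Psi$ is strictly convex, with $\Psi(1)=\Psi'(1)=0$ and $\Psi''(1)=2$.
\end{proof}

We call $J-M(|\Delta|)$ the \emph{excess} of the arc.

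\subsection{Oscillatory integrals}

\begin{lemma}[Fresnel approximation]\label{lem:fresnel}
Let $A\ge1$, and let $\gamma$ be a unit-speed curve on $[0,\ell]$ with $k\in H^1$. Assume that
\begin{equation}\label{eq:hyp}
k\ge\varrho/A\ \text{ wherever }\varrho\ge1,\qquad
\int_I|k_s|\,ds\le A\ \text{ for every subinterval $I$ with }|I|\le1 .
\end{equation}
Then the following hold with $C=C(A)$.
\begin{enumerate}
\item For all $a,b\in[0,\ell]$ we have $|\gamma(b)-\gamma(a)|\le C/w(a)+C/w(b)$.
\item Let $1\le R\le\ell/2$. If $|\theta(s)-\theta(0)-s^2/2|\le\epsilon$ on $[0,R]$, then
\[
\big|\gamma(s)-\gamma(0)-e^{i\theta(0)}Z_+(s)\big|\le R\epsilon+C/R\qquad(0\le s\le\ell-R).
\]
If $|\theta(\ell-s)-\theta(\ell)+s^2/2|\le\epsilon$ on $[0,R]$, then
\[
\big|\gamma(\ell)-\gamma(\ell-s)-e^{i\theta(\ell)}Z_-(s)\big|\le R\epsilon+C/R\qquad(0\le s\le\ell-R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
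Let $a\le b$. The set $\{\varrho\le1\}$ has measure at most $2$, and it meets $[a,b]$ only if $w(a)\le2$ or $w(b)\le2$.
So we may assume $1\le a\le b\le\ell-1$.
Integration by parts gives
\[
\Big|\int_a^be^{i\theta}\,ds\Big|\le\frac1{k(a)}+\frac1{k(b)}+\int_a^b\frac{|k_s|}{k^2}\,ds .
\]
Put $\varrho_0:=\min\{\varrho(a),\varrho(b)\}$.
Cutting $[a,b]$ into unit intervals bounds the last integral by $C\sum_{l\ge0}(\varrho_0+l)^{-2}\le C/\varrho_0$.
This proves (i).

For $s\le R$, the estimates in (ii) follow by comparing integrands.
For $R\le s\le\ell-R$, the increments of the curve and of $Z_\pm$ between the parameters $R$ and $s$ are $O(1/R)$, by (i) and \eqref{eq:fresnel}.
\end{proof}

The following estimate is needed only for uniqueness.

\begin{lemma}[Variations of the chord]\label{lem:second}
Let $\ell\ge4$ and $\theta\in C^3([0,\ell])$, and assume that
\begin{equation}\label{eq:hyp2}
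k\ge\varrho/A,\qquad|k_s|\le A,\qquad|k_{ss}|\le A/w .
\end{equation}
If $\zeta(s)=bP(s/\ell)+h(s)$ with $b\in\R$ and $h\in H^2_0(0,\ell)$, then
\[
\Big|\int_0^\ell\zeta^pe^{i\theta}\,ds\Big|\le C(A)\big(|b|+\|h''\|\big)^p,\qquad p=1,2 .
\]
\end{lemma}

\begin{proof}
If $u\in W^{2,1}(0,\ell)$ vanishes on $\{\varrho\le1\}$, two integrations by parts give
\[
\int ue^{i\theta}\,ds=-\int\Big(\frac{u''}{k^2}-\frac{3u'k_s}{k^3}-\frac{uk_{ss}}{k^3}+\frac{3uk_s^2}{k^4}\Big)e^{i\theta}\,ds .
\]
Given $f\in W^{2,1}(0,\ell)$, apply this to $u=\chi f$. Here $\chi$ is a cutoff, bounded in $C^2$ independently of $\ell$, equal to $0$ on $\{\varrho\le1\}$ and to $1$ on $\{\varrho\ge2\}$.
Estimating the contribution of $(1-\chi)f$ trivially, we obtain
\[
\Big|\int fe^{i\theta}\,ds\Big|\le C\int\Big(\frac{|f''|}{w^2}+\frac{|f'|}{w^3}+\frac{|f|}{w^4}\Big)ds .
\]
Put $\|\zeta\|_*:=\|\zeta''\|+\|\zeta'/w\|+\|\zeta/w^2\|$.
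By Cauchy--Schwarz and $\int w^{-4}\,ds\le C$, the right-hand side is at most $C\|\zeta\|_*^p$ when $f=\zeta^p$, $p=1,2$.
Hardy's inequality on each half of $[0,\ell]$ gives $\|h\|_*\le C\|h''\|$, and direct computation gives $\|P(\cdot/\ell)\|_*\le C$.
\end{proof}

\subsection{Arcs of small excess}
The next lemma adapts the boundary-layer estimate of \cite[Section 4.2]{OW26}.

\begin{lemma}[Chord of an almost optimal arc]\label{lem:small}
Consider a sequence of arcs with $\Delta\to+\infty$ and excess tending to zero. Then
\begin{equation}\label{eq:small}
\big(\ell-\sqrt{6\Delta}\big)^2=o(\ell),\qquad\|h''\|=o(1),
\end{equation}
and \eqref{eq:hyp} eventually holds with $A=3$. Moreover
\begin{align}
\int_0^\ell e^{i\theta}\,ds&=\mu e^{i(\theta(0)+\pi/4)}+\mu e^{i(\theta(\ell)-\pi/4)}+o(1),\label{eq:chord}\\
\int_0^\ell P(s/\ell)\,e^{i\theta}\,ds&=\mu e^{i(\theta(\ell)-\pi/4)}+o(1).\label{eq:Pchord}
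\end{align}
\end{lemma}

\begin{proof}
The estimates \eqref{eq:small} follow from \eqref{eq:excess}. Next,
\begin{equation}\label{eq:kformula}
k(s)=\frac{6\Delta}{\ell^2}\,s\Big(1-\frac s\ell\Big)+h'(s),
\end{equation}
where $6\Delta/\ell^2\to1$, $s(1-s/\ell)\ge\varrho/2$ and $|h'|\le\sqrt\varrho\,\|h''\|$.
This gives \eqref{eq:hyp}.
It also shows that, for each fixed $R$, both hypotheses of Lemma~\ref{lem:fresnel}(ii) hold with $\epsilon\to0$.
Since $R$ is arbitrary, for each fixed $t\in(0,1)$ we get
\[
\gamma(\ell t)-\gamma(0)=\mu e^{i(\theta(0)+\pi/4)}+o(1),\qquad
\gamma(\ell)-\gamma(\ell t)=\mu e^{i(\theta(\ell)-\pi/4)}+o(1).
\]
The sum of these is \eqref{eq:chord}.
The left-hand side of \eqref{eq:Pchord} equals $\int_0^1P'(t)\big(\gamma(\ell)-\gamma(\ell t)\big)\,dt$.
The integrand is bounded by Lemma~\ref{lem:fresnel}(i), so dominated convergence gives \eqref{eq:Pchord}.
\end{proof}

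\section{Shooting for a single lobe}\label{sec:lobe}

Let $0<c<\frac12$, $\xi\in\R\setminus\{0\}$ and $\phi\in\R$, and put $\sigma:=\sgn\xi$.
We solve \eqref{eq:system} with initial data
\begin{equation}\label{eq:data}
\gamma(0)=\xi-\mu e^{i\phi},\qquad\theta(0)=\phi-\frac{\sigma\pi}4,\qquad k(0)=0,\qquad k_s(0)=\sigma\sqrt{1+2c\sin\theta(0)} .
\end{equation}
The last condition gives $\Lambda=\frac12$.
The first two are chosen so that the Euler spiral $\gamma(0)+e^{i\theta(0)}Z_\sigma$ winds into the point $\xi$.
We show that for small $c$ the solution follows this spiral and then stays near $\xi$, where $k_{ss}\approx-c\xi$ brings the curvature back to zero. It leaves along a second spiral.

\begin{proposition}[The lobe]\label{prop:lobe}
For each $K\ge1$ there is $c_0>0$ with the following property.
If $0<c\le c_0$, $1/K\le|\xi|\le K$ and $\phi\in\R$, then $k$ has a first positive zero $S$. It depends continuously on $(c,\xi,\phi)$, and
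\begin{equation}\label{eq:exit}
k_s(S)=-\sigma\sqrt{1+2c\sin\theta(S)} .
\end{equation}
Put $\ell:=2/(c|\xi|)$. With implicit constants depending only on $K$,
\begin{equation}\label{eq:size}
\frac S\ell,\qquad\frac{\theta(S)-\theta(0)}{\sigma\ell^2/6},\qquad\frac{J[\gamma|_{[0,S]}]}{2\ell/3}\qquad\text{are all }\ 1+O(c^{1/5}),
\end{equation}
and for $0\le s\le S/2$,
\begin{equation}\label{eq:shape}
\begin{aligned}
\gamma(s)&=\gamma(0)+e^{i\theta(0)}Z_\sigma(s)+O(c^{1/5}),\\
\gamma(S-s)&=\gamma(S)-e^{i\theta(S)}Z_{-\sigma}(s)+O(c^{1/5}).
\end{aligned}
\end{equation}
In particular, with the \emph{exit phase} $\phi^+:=\theta(S)-\sigma\pi/4$,
\begin{equation}\label{eq:end}
\gamma(S)=\xi+\mu e^{i\phi^+}+O(c^{1/5}).
\end{equation}
\end{proposition}

\begin{proof}
The reflection $(\gamma,\theta,k)\mapsto(-\overline\gamma,\pi-\theta,-k)$ preserves \eqref{eq:system} and replaces $(\xi,\phi)$ by $(-\xi,\pi-\phi)$.
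So we may assume $\sigma=1$. Put $R:=c^{-1/5}$.

\smallskip
\noindent\textbf{Step 1: a priori bounds.}
For the moment, define $S$ as the supremum of the numbers $b>0$ such that
\begin{equation}\label{eq:boot}
k>0\quad\text{and}\quad\Big|k_s-\Big(1-\frac{2s}\ell\Big)\Big|<\frac1{20}\qquad\text{on }(0,b).
\end{equation}
Such numbers exist because $k_s(0)=1+O(c)$.
On $[0,S]$ we have $|k-s(1-s/\ell)|\le s/20$. Hence $S\le21\ell/20$ and $|k_s|\le2$.
For $s\le3\ell/4$ we get $k\ge s/5$.
For $s\ge3\ell/4$ we have $k_s\le-1/5$, so $k\ge(S-s)/5$.
Thus \eqref{eq:hyp} holds on $[0,S]$ with $A=5$.
Lemma~\ref{lem:fresnel}(i) gives $|\gamma|\le C$, and therefore $|k_{ss}|\le Cc$ on $[0,S]$.

\smallskip
\noindent\textbf{Step 2: improvement of the bounds.}
Suppose first that $S\ge2R$.
Taylor's theorem gives $|\theta(s)-\theta(0)-s^2/2|\le CcR^3$ on $[0,R]$.
Since $cR^4=1/R$, Lemma~\ref{lem:fresnel}(ii) yields the first line of \eqref{eq:shape} for $s\le S-R$.
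By \eqref{eq:fresnel} and \eqref{eq:data} it follows that $\gamma=\xi+O(1/R)$ on $[R,S-R]$.

Consequently, whether or not $S\ge2R$, we have $\int_0^S|x-\xi|\,ds\le C(R+S/R)$.
As $cS\le C$ and $c\xi=2/\ell$, we obtain
\begin{equation}\label{eq:improved}
k_s(s)=k_s(0)-c\int_0^sx=1-\frac{2s}\ell+O(1/R)\qquad\text{on }[0,S].
\end{equation}
For small $c$, the second inequality in \eqref{eq:boot} therefore remains strict at $s=S$.
So $k(S)=0$, and $S$ is the first positive zero of $k$.

\smallskip
\noindent\textbf{Step 3: conclusion.}
Integrating \eqref{eq:improved} gives $k=s(1-s/\ell)+O(s/R)$.
Evaluation at $S$ shows that $S=\ell(1+O(1/R))$, and in particular $S\ge2R$.
The rest of \eqref{eq:size} follows from
\[
\int_0^\ell s(1-s/\ell)\,ds=\ell^2/6,\qquad\int_0^\ell(1-2s/\ell)^2\,ds=\ell/3 .
\]
By \eqref{eq:improved} we have $k_s(S)<0$, so conservation of $\Lambda$ gives \eqref{eq:exit}.
Both $0$ and $S$ are simple zeros of $k$, and $k>0$ between them. Hence $S$ depends continuously on the data.

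Finally, $k_s(S)=-1+O(c)$ and $|k_{ss}|\le Cc$.
The Taylor argument of Step~2, applied at $S$, gives the second line of \eqref{eq:shape}.
Comparing the two lines at $s=S/2$ and using \eqref{eq:fresnel} gives \eqref{eq:end}.
\end{proof}

\section{Matching of lobes and proof of Theorem \ref{thm:necklace}}\label{sec:match}

We shoot one lobe for each vertex of the zigzag, and solve all matching conditions at once.
The position $\xi_j$ controls the turning of the $j$-th lobe.
The phase $\phi_j$ controls the horizontal mismatch at the $j$-th inflection point.
The common parameter $c$ controls the vertical gap.
Proposition~\ref{prop:lobe} determines the turning only up to an error of many full turns. This is enough, because a small relative change of $\xi_j$ changes the turning by even more.

In this section all constants depend only on $\delta$.
Note that $|x_j|<2\mu$, since each edge crosses the $y$-axis, and that
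\begin{equation}\label{eq:D}
D:=\frac1m\sum_j\frac{\cos^2\alpha_j}{\sin\alpha_j}=\frac1m\sum_j\frac1{\sin\alpha_j},
\end{equation}
since $\sum_j\sin\alpha_j=0$. Thus $|D|\ge\delta$.

\subsection{The unknowns}
For $r>0$ consider the box
\[
Q_r:=\big\{(u,v,t)\in\R^m\times\R^m\times\R:\ |u_j|\le r^2,\ |v_j|\le r^2,\ |t-1|\le r\big\}.
\]
To a point of $Q_r$ we associate $c$, $\xi_j$ and $\phi_j\in(-\pi,\pi)$ by
\begin{equation}\label{eq:unknowns}
c=\frac\eps t,\qquad\xi_j=tx_j+u_j,\qquad\cos\phi_j=t\cos\alpha_j+v_j,\qquad\sgn\sin\phi_j=\sgn\sin\alpha_j .
\end{equation}
There is $r_0=r_0(\delta)\le\frac12$ such that, for $r\le r_0$, these are well-defined continuous functions on $Q_r$ and satisfy
\[
\delta/2\le\sigma_j\xi_j\le4\mu,\qquad|\sin\phi_j|\ge\delta/2,\qquad|\xi_j-x_j|+|\phi_j-\alpha_j|\le Cr .
\]
Since $c\le2\eta^5$, Proposition~\ref{prop:lobe} applies to $(c,\xi_j,\phi_j)$ once $\eta_0$ is small.
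Denote the resulting lobe by $\gamma_j:[0,S_j]\to\C$ and its exit phase by $\phi_j^+$.
Define $e_j\in\C$ and $\nu_j\in\R$ by
\begin{equation}\label{eq:enu}
\gamma_j(S_j)=\xi_j+\mu e^{i\phi_j^+}+e_j,\qquad\phi_j^+=\phi_{j+1}+2\pi\sigma_j\nu_j .
\end{equation}
Both are continuous on $Q_r$.
The turning of $\gamma_j$ is
\begin{equation}\label{eq:turning}
\Delta_j=\phi_j^+-\phi_j+\frac{\sigma_j\pi}2=\sigma_j\Big(2\pi\nu_j+\frac\pi2\Big)+\phi_{j+1}-\phi_j .
\end{equation}
Hence \eqref{eq:size} and \eqref{eq:end} give
\begin{equation}\label{eq:nuest}
e_j=O(\eta),\qquad\nu_j=\frac{1+O(\eta)}{3\pi c^2\xi_j^2} .
\end{equation}

\subsection{A fixed point}

\begin{lemma}[Solution of the matching equations]\label{lem:fixed}
If $\eta_0$ is small, there are $r\le C\sqrt\eta$ and a point of $Q_r$ at which
\begin{equation}\label{eq:matching}
\nu_j=n_j,\qquad2\mu\cos\phi_j=\xi_j-\xi_{j-1}-\re e_{j-1},\qquad\sum_j\big(2\mu\sin\phi_j+\im e_j\big)=0 .
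\end{equation}
\end{lemma}

\begin{proof}
For $r\le r_0$, define continuous functions on $Q_r$ by
\[
U_j:=\xi_j\sqrt{\frac{\nu_j}{n_j}}-tx_j,\qquad
V_j:=\frac{U_j-U_{j-1}-\re e_{j-1}}{2\mu},\qquad
Y:=\frac1m\sum_j\Big(\sin\phi_j+\frac{\im e_j}{2\mu}\Big).
\]
By \eqref{eq:nuest} and \eqref{eq:code},
\[
\xi_j\sqrt{\frac{\nu_j}{n_j}}=\sigma_j\frac{1+O(\eta)}{c\sqrt{3\pi n_j}}=tx_j\big(1+O(\eta)\big).
\]
Taylor expansion of $\sin\phi_j=\pm\sqrt{1-(t\cos\alpha_j+v_j)^2}$ gives
\[
\sin\phi_j=\sin\alpha_j-(t-1)\frac{\cos^2\alpha_j}{\sin\alpha_j}+O(r^2).
\]
Using \eqref{eq:D}, we find $C_0=C_0(\delta)\ge1$, independent of $r$, $\eta$ and $m$, such that
\[
|U_j|,|V_j|\le C_0\eta,\qquad|Y+D(t-1)|\le C_0(r^2+\eta)\qquad\text{on }Q_r .
\]
Choose $r:=\sqrt{C_0\eta}$, and take $\eta_0$ so small that $r\le\min\{r_0,\delta/(2C_0)\}$.
Then $|U_j|,|V_j|\le r^2$ and $|t+Y/D-1|\le2C_0r^2/\delta\le r$.
So the map
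\[
(u,v,t)\longmapsto(U,V,t+Y/D)
\]
sends $Q_r$ into itself, and by Brouwer's theorem it has a fixed point.

At this point $u_j=U_j$ gives $\nu_j=n_j$.
Next, $v_j=V_j$ and $2\mu\cos\alpha_j=x_j-x_{j-1}$ give the second equation in \eqref{eq:matching}.
Finally, $Y=0$ is the third.
\end{proof}

\subsection{Proof of Theorem \ref{thm:necklace}}

\begin{proof}
Take the lobes given by Lemma~\ref{lem:fixed}.
We compare the end of $\gamma_j$ with the start of $\gamma_{j+1}$.
Since $\nu_j$ is an integer, $\phi_j^+\equiv\phi_{j+1}$ modulo $2\pi$.
The tangent angles $\phi_j^++\sigma_j\pi/4$ and $\phi_{j+1}-\sigma_{j+1}\pi/4$ therefore agree modulo $2\pi$.
Both curvatures vanish, and the values of $k_s$ agree by \eqref{eq:exit} and \eqref{eq:data}.
The $x$-coordinates agree because, by \eqref{eq:matching},
\[
\xi_j+\mu\cos\phi_{j+1}+\re e_j=\xi_{j+1}-\mu\cos\phi_{j+1}.
\]
Hence, after vertical translations, the lobes are consecutive pieces of one solution $\Gamma$ of \eqref{eq:system} with $\Lambda=\frac12$.
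The height gained along $\gamma_j$ is
\begin{equation}\label{eq:height}
\mu\sin\phi_j+\mu\sin\phi_{j+1}+\im e_j,
\end{equation}
and these gains sum to zero by \eqref{eq:matching}.
So $\Gamma$ closes smoothly after $m$ lobes. It is a critical point of $J$ with exactly $m$ inflection points.

Summing \eqref{eq:turning} gives total turning $2\pi\sum_j\sigma_jn_j$.
The same formula gives $-3\pi/2<|\Delta_j|-2\pi n_j<5\pi/2$, which proves (i).
By \eqref{eq:size} and \eqref{eq:nuest}, the energy of $\gamma_j$ is $(1+O(\eta))M(2\pi n_j)$, which proves (ii).

The initial point of the $j$-th lobe has abscissa $\xi_j-\mu\cos\phi_j=\frac12(x_{j-1}+x_j)+O(r)$.
The gain \eqref{eq:height} equals $\frac12(y_{j+1}-y_{j-1})+O(r)$.
So, after a vertical translation of $\Gamma$, this initial point lies within $Cmr$ of $\frac12(z_{j-1}+z_j)$ for every $j$.
By \eqref{eq:shape} and \eqref{eq:fresnel}, the first half of the $j$-th lobe is within Hausdorff distance $Cmr$ of the part $s\ge0$ of the $j$-th spiral.
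Likewise its second half is within $Cmr$ of the part $s\le0$ of the next spiral. This proves (iii).
\end{proof}

\section{Counting and proof of Theorem \ref{thm:count}}\label{sec:count}

\subsection{Regular and balanced zigzags}

\begin{lemma}[Supply of zigzags]\label{lem:zigzag}
Regular zigzags exist for every even $m\ge6$, and for no smaller $m$.
Every regular zigzag has a horizontal translate that is a regular zigzag and is \emph{balanced}, meaning that $\sum_j\sigma_jx_j^{-2}=0$.
\end{lemma}

\begin{proof}
Put $a:=\sqrt{15}/4$ and $b:=\sqrt3/2$. The hexagon with vertices
\[
0,\quad-a-\tfrac i4,\quad b-a+\tfrac i4,\quad b-2a,\quad b-a-\tfrac i4,\quad-a+\tfrac i4
\]
has unit edges.
Its even vertices have $x\ge b-a$ and its odd vertices have $x\le-a$.
The values of $\sin\alpha_j$ are $-\frac14$ four times and $\frac12$ twice, so $\sum_j1/\sin\alpha_j=-12$.
A dilation and a translation turn it into a regular zigzag.
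Traversing one edge forwards, backwards and forwards again adds two vertices and leaves $\sum_j1/\sin\alpha_j$ unchanged.
This gives every even $m\ge6$.
If $m$ is $2$ or $4$, the edges cancel in pairs, so the sum cannot be non-zero.

The translations $x_j\mapsto x_j+u$ that preserve the signs of all $x_j$ form a bounded open interval.
On it, $\sum_j\sigma_j(x_j+u)^{-2}$ is continuous and runs from $+\infty$ to $-\infty$, so it has a zero.
\end{proof}

\begin{lemma}[Detecting asymmetry]\label{lem:asym}
Let $\Gamma$ have $m\ge3$ lobes, each with at least one full turn.
If no non-trivial rotation or reflection of $\Z/m\Z$ preserves the list $\big(\lfloor|\Delta_j|/2\pi\rfloor\big)_j$, then $\Gamma$ is asymmetric.
\end{lemma}

\begin{proof}
A congruence of $\Gamma$ with itself permutes the lobes by a rotation or reflection of $\Z/m\Z$, and it preserves $|\Delta_j|$.
So it maps each lobe to itself.
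As $m\ge3$, the change of parameter $s\mapsto\pm s+s_0$ must be the identity.
The isometry then fixes every point of $\Gamma$, which does not lie in a line.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\begin{proof}
By scaling, it suffices to prove both statements for $J$ with the bound $J\le E$.

\smallskip
\noindent\textbf{Step 1: the lower bound.}
Fix a balanced $\delta$-regular hexagon, and let $\eta=\eta_0(\delta)$.
Traversing the hexagon $p$ times gives a zigzag with $m=6p$ vertices, which is $\delta$-regular for the same $\delta$.
Fix $\eps\le\eta^5$ so small that \eqref{eq:code} holds for every integer $n_j$ within $100$ of $(3\pi\eps^2x_j^2)^{-1}$.
The hexagon is balanced, so we can choose $\bar n_0,\dots,\bar n_5\in20\Z$, each within $50$ of the corresponding value, with $\sum_{j=0}^5\sigma_j\bar n_j=0$.
Extend these with period $6$.
None of these choices depends on $p$ or $\omega$.

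Assume $3p\ge|\omega|$.
Let $\iota_j=1$ for $|\omega|$ indices $j$ with $\sigma_j=\sgn\omega$, and $\iota_j=0$ otherwise.
Choose digits
\[
d_0=d_1=2,\qquad d_2=d_3=3,\qquad d_{2l}=d_{2l+1}\in\{0,1\}\quad(2\le l<3p),
\]
and set $n_j:=\bar n_j+5d_j+\iota_j$.
Then \eqref{eq:code} holds and $\sum_j\sigma_jn_j=\omega$.
For each of the $2^{3p-2}\ge2^p$ choices of digits, Theorem~\ref{thm:necklace} gives a closed critical point with turning number $\omega$ and energy at most $C_2p$. The constant $C_2$ is absolute.

The $j$-th entry of the itinerary lies in $\bar n_j+5d_j+\{-1,0,1,2\}$, so its residue modulo $20$ determines $d_j$.
Suppose a rotation or reflection of $\Z/m\Z$ carries one of our digit sequences to another, or to itself.
It must preserve both $\{0,1\}$ and $\{2,3\}$.
The only non-trivial one that preserves $\{0,1\}$ is $j\mapsto1-j$. This sends $\{2,3\}$ to $\{-1,-2\}$, which is a different set because $m\ge6$.
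Hence the itineraries are pairwise different, and the curves are asymmetric by Lemma~\ref{lem:asym}.

If $E\ge C_2(1+|\omega|)$, we may take $p=\lfloor E/C_2\rfloor\ge E/(2C_2)$. This proves (i).

\smallskip
\noindent\textbf{Step 2: the upper bound.}
If a critical point has itinerary $(N_1,\dots,N_q)$, Lemma~\ref{lem:split} gives
\[
J\ge\sum_jM(2\pi N_j)\ge\sum_j\sqrt{N_j}.
\]
We have $\sum_{N\ge1}e^{-2\sqrt N}\le\int_0^\infty e^{-2\sqrt u}\,du=\frac12$.
So the number of finite lists of positive integers with $\sum_j\sqrt{N_j}\le E$ is at most
\[
\sum_{q\ge0}\ \sum_{N_1,\dots,N_q\ge1}e^{2(E-\sum_j\sqrt{N_j})}\le e^{2E}\sum_{q\ge0}2^{-q}=2e^{2E}.
\]
This proves (ii).
\end{proof}

\subsection{Proof of Corollary \ref{cor:limit}}

\begin{proof}
The first assertion is part of Lemma~\ref{lem:zigzag}.
By the same lemma we may assume that the zigzag is balanced, translating the curves back at the end.
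Take $\eps=\eta^5$ and let $\eta\to0$.
Balance allows us to choose integers $n_j=(3\pi\eps^2x_j^2)^{-1}+O(1)$ with $\sum_j\sigma_jn_j=\omega$.

Fix $v\in\Z^m$ with distinct entries and $\sum_j\sigma_jv_j=0$. Such a vector exists because $m\ge6$.
For each pair $j\ne j'$, at most five integers $l$ satisfy $|(n_j+lv_j)-(n_{j'}+lv_{j'})|\le2$.
Replacing $n_j$ by $n_j+lv_j$ for a suitable $0\le l\le5m^2$, we may therefore assume that the $n_j$ differ pairwise by at least $3$.

For small $\eta$, condition \eqref{eq:code} holds and Theorem~\ref{thm:necklace} applies.
The entries of the itinerary are distinct, so the curve is asymmetric by Lemma~\ref{lem:asym}.
The divergence of the energy and the convergence to the necklace follow from parts (ii) and (iii) of that theorem.
\end{proof}

\section{The direct method on windows and proof of Theorem \ref{thm:stable}}\label{sec:stable}

In this section, $o(\cdot)$ refers to a sequence of pairs $(\omega,n)$ with $n\to\infty$ and $\omega\ge0$ arbitrary, and $C$ denotes absolute constants.
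We call a sequence of curves $\gamma\in\W_{\omega,n}$ \emph{tight} if $J[\gamma]\le E_{\omega,n}+o(1)$.

\subsection{Two-arc coordinates}
Let $\gamma$ be a closed curve with $\omega\ge0$ and $B=B[\gamma]>0$.
Replacing $s_2$ by $s_2-L$ does not decrease $\theta(s_1)-\theta(s_2)$.
So the supremum defining $B$ is attained with $s_1<s_2<s_1+L$, and then $k(s_1)=k(s_2)=0$.
Thus $\gamma$ consists of two arcs with turnings $B+2\pi\omega$ and $-B$, and Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:lower}
J[\gamma]\ge M(B+2\pi\omega)+M(B).
\end{equation}

Now let $\gamma\in\W_{\omega,n}$.
Shift the parameter so that $s_2=0$, and rotate so that $\theta(0)=0$.
Let $\ell_+$ and $\ell_-$ be the lengths of the two arcs, and put
\[
\theta_+(s):=\theta(s)\quad\text{on }[0,\ell_+],\qquad
\theta_-(s):=\theta(L-s)-2\pi\omega\quad\text{on }[0,\ell_-].
\]
These are the angles of two arcs with positive turnings
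\[
\Delta_+=2\pi(n+\omega)+\beta,\qquad\Delta_-=2\pi n+\beta,\qquad\text{where }\beta:=B-2\pi n\in[\tfrac\pi2,\tfrac{5\pi}2].
\]
Write
\[
\psi_\pm(t):=\theta_\pm(\ell_\pm t)=\Delta_\pm P(t)+g_\pm(t),\qquad g_\pm\in H^2_0(0,1).
\]
We call $(\beta,\ell_\pm,g_\pm)$ \emph{coordinates} of $\gamma$. They determine $\gamma$ up to an orientation-preserving isometry and a shift of parameter.
The energy and the closure condition become
\begin{equation}\label{eq:JG}
J=\sum_\pm\Big(\frac{6\Delta_\pm^2}{\ell_\pm^3}+\frac{\ell_\pm}2+\frac{\|g_\pm''\|^2}{2\ell_\pm^3}\Big),\qquad
G:=\sum_\pm\ell_\pm\int_0^1e^{i\psi_\pm}\,dt=0 .
\end{equation}
Conversely, any $(\beta,\ell_\pm,g_\pm)$ with $G=0$ defines a closed curve of turning number $\omega$.

We use two estimates repeatedly. First,
\begin{equation}\label{eq:flat}
\big|M(\Delta_+)+M(\Delta_-)-E_{\omega,n}\big|\le Cn^{-1/2}\big|\beta-\tfrac{3\pi}2\big| .
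\end{equation}
Second, if both arcs have excess $o(1)$, then \eqref{eq:chord} gives
\begin{equation}\label{eq:Gasym}
G=2\mu\big(e^{i\pi/4}+e^{i(\beta-\pi/4)}\big)+o(1)=4\mu e^{i\beta/2}\cos\Big(\frac\beta2-\frac\pi4\Big)+o(1).
\end{equation}
In $[\frac\pi2,\frac{5\pi}2]$ the cosine vanishes only at $\beta=\frac{3\pi}2$, where it changes sign.

\subsection{Window minimisers}

\begin{lemma}[Selection of the phase]\label{lem:tight}
Along a tight sequence, both arcs have excess $o(1)$, $\beta\to3\pi/2$, and $J\ge E_{\omega,n}-o(n^{-1/2})$.
\end{lemma}

\begin{proof}
By \eqref{eq:flat}, the sum of the two non-negative excesses is $o(1)$.
Then \eqref{eq:Gasym} and $G=0$ force $\beta\to3\pi/2$.
The last claim follows from \eqref{eq:lower} and \eqref{eq:flat}.
\end{proof}

\begin{proposition}[Existence of interior minimisers]\label{prop:exist}
For large $n$, the energy $J$ attains its minimum over $\W_{\omega,n}$, and the minimum equals $E_{\omega,n}+o(n^{-1/2})$.
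Every minimiser satisfies \eqref{eq:window} strictly, and is a smooth critical point and a $C^1$-local minimiser of $J$.
\end{proposition}

\begin{proof}
We first construct a competitor with zero excess.
Take $g_\pm=0$ and $\ell_\pm=\sqrt{6\Delta_\pm}$, leaving $\beta$ free.
Since $P(1-t)=1-P(t)$, the numbers $e^{-i\Delta_\pm/2}\int_0^1e^{i\Delta_\pm P}\,dt$ are real.
Hence $e^{-i\beta/2}G$ is a real continuous function of $\beta$.
By \eqref{eq:Gasym} it has a zero $\beta=3\pi/2+o(1)$.
The corresponding closed curve has $B=\Delta_-$, because its angle alternately rises monotonically by $\Delta_+$ and falls monotonically by $\Delta_-\le\Delta_+$.
So it lies in $\W_{\omega,n}$, and by \eqref{eq:flat} its energy is $E_{\omega,n}+o(n^{-1/2})$.

Now fix $(\omega,n)$ and take a minimising sequence.
By \eqref{eq:JG}, the lengths $\ell_\pm$ stay in a compact subset of $(0,\infty)$, and $g_\pm$ is bounded in $H^2_0(0,1)$.
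Along a subsequence $\beta$ and $\ell_\pm$ converge, and $g_\pm$ converges weakly in $H^2$ and strongly in $C^1$.
Both $G$ and $B$ are continuous under this convergence, and $J$ is lower semicontinuous.
So the limit is a minimiser in $\W_{\omega,n}$.

By comparison with the competitor, any sequence of minimisers with $n\to\infty$ is tight.
Lemma~\ref{lem:tight} gives the value of the minimum, and shows that \eqref{eq:window} is strict for large $n$.
The turning number and $B$ are continuous in the $C^1$ topology, so a minimiser is a local minimiser among all closed curves.

In particular its angle locally minimises $\int\theta_{ss}^2\,ds$ under $L$-periodic $H^2$ perturbations, subject to $\int e^{i\theta}\,ds=0$.
The linearised constraint $\zeta\mapsto i\int\zeta e^{i\theta}\,ds$ maps onto $\C$, because $\theta$ is continuous and not constant.
The Lagrange multiplier rule gives the first equation of \eqref{eq:force} weakly, for some $F\in\C$.
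Hence $\theta$ is smooth. A smooth local minimiser is a critical point.
\end{proof}

\subsection{Pointwise estimates and uniqueness}
For a critical point, both $\theta_+$ and $\theta_-$ satisfy \eqref{eq:force} with the same $F$, since these equations are invariant under $\theta(s)\mapsto\theta(L-s)-2\pi\omega$.

\begin{lemma}[Pointwise estimates]\label{lem:pointwise}
Along a tight sequence of critical points we have $F\to0$, and both arcs eventually satisfy \eqref{eq:hyp2} with an absolute constant $A$.
In particular, the curves eventually have exactly two inflection points.
\end{lemma}

\begin{proof}
We work on either arc and drop the subscript. Lemma~\ref{lem:small} applies, by Lemma~\ref{lem:tight}.
On $[0,1]$ we have $k_s\to1$ in $L^2$ and $\theta\to s^2/2$ uniformly.
For $\chi\in C_c^\infty(0,1)$, equation \eqref{eq:force} gives
\[
\Big\langle F,\int ie^{i\theta}\chi\,ds\Big\rangle=\int k_s\chi''\,ds\longrightarrow0 .
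\]
We can choose two such functions for which the vectors $\int ie^{is^2/2}\chi\,ds$ are linearly independent over $\R$. Hence $F\to0$.

Integrating \eqref{eq:force} and using Lemma~\ref{lem:fresnel}(i), we find
\[
|k_{ss}(s)-k_{ss}(\ell/2)|\le C|F|/w(s).
\]
By \eqref{eq:kformula} we have $|k|\le C\ell$.
The second difference $k(\ell/4)-2k(\ell/2)+k(3\ell/4)$ equals $(\ell/4)^2k_{ss}(s_0)$ for some $s_0\in[\ell/4,3\ell/4]$, so $|k_{ss}(s_0)|\le C/\ell$.
Therefore
\[
|k_{ss}|\le C/\ell+C|F|/w\le C/w .
\]
It also follows that $h'''=k_{ss}+12\Delta/\ell^3$ tends to zero uniformly.
Together with $\|h''\|\to0$, this shows that $h''\to0$ uniformly, and hence $|h'|\le o(1)\varrho$.
Now \eqref{eq:kformula} gives $k\ge\varrho/3$ and $|k_s|\le2$ on all of $[0,\ell]$.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:unique}
Two tight sequences of critical points, belonging to the same windows, eventually have the same coordinates.
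\end{proposition}

\begin{proof}
Join the two sets of coordinates by a line segment with parameter $\tau\in[0,1]$ and constant velocity $(\dot\beta,\dot\ell_\pm,\dot g_\pm)$.
Regard $J$ and $G$ in \eqref{eq:JG} as functions of $\tau$, so that $G(0)=G(1)=0$.
Put
\[
\mathcal N_0^2:=\sum_\pm\Big(\frac{\dot\ell_\pm^2}{\ell_\pm}+\frac{\|\dot g_\pm''\|^2}{\ell_\pm^3}\Big)\Big|_{\tau=0},\qquad
\mathcal N^2:=\mathcal N_0^2+\dot\beta^2 .
\]
We must show that $\mathcal N=0$.
Lemmas~\ref{lem:small} and~\ref{lem:tight} give $\mathcal N=o(1)$.
They also show that, uniformly in $\tau$,
\begin{equation}\label{eq:along}
\ell_\pm(\tau)/\ell_\pm(0)\to1,\qquad6\Delta_\pm/\ell_\pm^2\to1,\qquad\|g_\pm''\|^2/\ell_\pm^3\to0 .
\end{equation}

Written in terms of $\psi_\pm$, with $\ell=\ell_\pm(0)$, the bounds of Lemma~\ref{lem:pointwise} at $\tau=0$ and $\tau=1$ read
\[
\psi_\pm'\ge\frac{\ell^2\min\{t,1-t\}}C,\qquad|\psi_\pm''|\le C\ell^2,\qquad|\psi_\pm'''|\le\frac{C\ell^3}{1+\ell\min\{t,1-t\}} .
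\]
These conditions are convex, and $\psi_\pm$ is affine in $\tau$.
So \eqref{eq:hyp2} holds along the whole segment with an absolute constant.

\smallskip
\noindent\textbf{Step 1: the constraint.}
Let $\zeta_\pm(s):=\dot\beta P(s/\ell_\pm)+\dot g_\pm(s/\ell_\pm)$.
Omitting the subscripts, and integrating over $[0,\ell]$, we have
\[
G'=\sum_\pm\Big(\frac{\dot\ell}\ell\int e^{i\theta}\,ds+i\int\zeta e^{i\theta}\,ds\Big),\qquad
G''=\sum_\pm\Big(\frac{2i\dot\ell}\ell\int\zeta e^{i\theta}\,ds-\int\zeta^2e^{i\theta}\,ds\Big).
\]
Lemma~\ref{lem:second} gives $|G''|\le C\mathcal N^2$.
Since $G(0)=G(1)$, it follows that
\begin{equation}\label{eq:Gprime}
|G'(0)|+|G'(1)|\le C\mathcal N^2 .
\end{equation}
On the other hand, \eqref{eq:Pchord} and Lemmas~\ref{lem:fresnel}(i) and~\ref{lem:second} give
\[
G'(0)=\dot\beta\big(2i\mu e^{i(\beta-\pi/4)}+o(1)\big)+O(\mathcal N_0).
\]
Hence $|\dot\beta|\le C\mathcal N_0+C\mathcal N^2$. As $\mathcal N=o(1)$, we conclude that
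\begin{equation}\label{eq:N}
\mathcal N\le C\mathcal N_0 .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the first derivative of the energy.}
At $\tau=0$ or $\tau=1$, let $F$ be the constant vector of the corresponding critical point.
The contribution of one arc to $J'-\langle F,G'\rangle$ is
\[
\frac{\dot\ell}\ell\int\Big(\frac12-\frac32k_s^2-\langle F,e^{i\theta}\rangle\Big)ds
+\int\Big(k_s\zeta_{ss}-\langle F,ie^{i\theta}\rangle\zeta\Big)ds .
\]
By \eqref{eq:force} this equals
\[
-\frac{\dot\ell}\ell\big[kk_s\big]_0^\ell+\big[k_s\zeta_s-k_{ss}\zeta\big]_0^\ell=-\dot\beta\,k_{ss}(\ell).
\]
The two arcs end at the same point of a smooth curve and are traversed in opposite directions. So their values of $k_{ss}(\ell)$ are opposite.
Thus $J'=\langle F,G'\rangle$ at both ends of the segment.
By \eqref{eq:Gprime} and Lemma~\ref{lem:pointwise},
\begin{equation}\label{eq:Jprime}
|J'(0)|+|J'(1)|=o(1)\,\mathcal N^2 .
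\end{equation}

\smallskip
\noindent\textbf{Step 3: convexity.}
Differentiating \eqref{eq:JG} twice gives
\[
J''=\sum_\pm\Big(\frac{72\Delta^2\dot\ell^2}{\ell^5}+\frac{\|\dot g''\|^2}{\ell^3}
+\frac{12\dot\beta^2}{\ell^3}+\frac{6\|g''\|^2\dot\ell^2}{\ell^5}
-\frac{72\Delta\dot\beta\dot\ell}{\ell^4}-\frac{6\dot\ell}{\ell^4}\int_0^1g''\dot g''\,dt\Big).
\]
By \eqref{eq:along}, the first term equals $(2+o(1))\dot\ell^2/\ell$, and the last two are $o(1)\,\mathcal N^2$.
The third and fourth are non-negative.
Using \eqref{eq:N}, we obtain
\[
J''\ge\mathcal N_0^2-o(1)\,\mathcal N^2\ge\mathcal N^2/C
\]
on $[0,1]$ for large $n$.
So $J'(1)-J'(0)\ge\mathcal N^2/C$. By \eqref{eq:Jprime}, this forces $\mathcal N=0$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

\begin{proof}
For large $n$, let $\Gamma_{\omega,n}$ be a minimiser from Proposition~\ref{prop:exist}.
That proposition and Lemma~\ref{lem:tight} give (i) and the second sentence of (ii).

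We claim that there are $n_0$ and $\kappa>0$ such that, for $n\ge n_0$, every $\gamma\in\W_{\omega,n}$ with $J[\gamma]\le J[\Gamma_{\omega,n}]+\kappa$ has the following properties.
It satisfies \eqref{eq:window} strictly. If it is critical, then it has exactly two inflection points and the same coordinates as $\Gamma_{\omega,n}$.
Indeed, counterexamples with $n\to\infty$ and $\kappa\to0$ would form a tight sequence, contradicting Lemma~\ref{lem:tight}, Lemma~\ref{lem:pointwise} or Proposition~\ref{prop:unique}.
This proves (ii), (iii) and the first assertion of (iv).

Let $k$ be the curvature of $\Gamma=\Gamma_{\omega,n}$, with $s=0$ at the midpoint of the lobe where $k>0$.
The curve $s\mapsto\overline{\Gamma(-s)}$ has curvature $k(-s)$, and it has the same turning number, back-turning and energy as $\Gamma$.
By the claim, $k(-s)$ is a translate of $k(s)$.
There is only one positive lobe, so $k(-s)=k(s)$.
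Hence $\Gamma$ is symmetric about its normal line at $s=0$, which completes (iv).

For (v) we recall the construction in \cite{OW26}.
It minimises the energy among closed curves, of any length $L$, whose angle satisfies
\begin{equation}\label{eq:OWclass}
\theta(-s)=\pi-\theta(s),\qquad\theta(\tfrac L4+s)=\theta(\tfrac L4-s),\qquad\int_0^{L/4}\sin\theta\,ds=0,
\end{equation}
and whose quarter-arc turning $\Phi:=\theta(L/4)-\pi/2$ lies in a window centred at $\pi N+3\pi/4$, where $N=2n+j-1$.

Take $\Gamma=\Gamma_{0,N}$.
For turning number zero we have $B=\max\theta-\min\theta$, so the mirror image $\overline\Gamma$ is also a minimiser in $\W_{0,N}$.
Thus $-k$ is a translate of $k$. Since $k$ has minimal period $L$, this means $k(s+L/2)=-k(s)$.
Rotate so that $\theta(0)=\pi/2$.
The two symmetries of $k$ give the first two conditions in \eqref{eq:OWclass}.
The third follows from $0=\int_0^L\sin\theta\,ds=4\int_0^{L/4}\sin\theta\,ds$.
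Moreover $\Phi=B[\Gamma]/2=\pi N+3\pi/4+o(1)$.
So $\Gamma_{0,N}$ is admissible in \cite{OW26} for large $n$, and any minimiser $\gamma$ of that problem has $J[\gamma]\le J[\Gamma_{0,N}]$.

It remains to check that $\gamma\in\W_{0,N}$.
The half-width of the window is at most $\pi/2$, so
\[
B[\gamma]\ge\theta(L/4)-\theta(3L/4)=2\Phi\ge2\pi N+\pi/2 .
\]
By \eqref{eq:lower} and (i),
\[
2M(B[\gamma])\le J[\gamma]\le2M(2\pi N+3\pi/2)+o(N^{-1/2}),
\]
and hence $B[\gamma]\le2\pi N+3\pi/2+o(1)$.
Therefore $\gamma$ is a minimiser in $\W_{0,N}$.
It is critical by Proposition~\ref{prop:exist}, and congruent to $\Gamma_{0,N}$ by (iii).
\end{proof}

\end{document}
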